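\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}

\title{The Minimal Roughness of a Moving Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth a moving interface can be when it is driven by a finite-range rule in continuous time. The substrate is any graph of bounded degree, with Laplacian $\cL$. The rule is arbitrary: it need not be monotone or homogeneous, and the sites may carry internal states. We prove that if the interface has velocity $v$ at time $t$, then the covariance matrix of its heights dominates a constant multiple of $v^2(t^{-2}+\cL)^{-1/2}$. We then construct, on every such graph, a nearest-neighbour rule that attains this bound up to a constant factor, for all test functions at once. On $\Z$, the least possible order of the variance is therefore $\log t$, far below the Edwards--Wilkinson order $t^{1/2}$. The lower bound comes from a lemma that represents the response of a particle system to one extra update as a flow of finite energy (Lemma~\ref{lem:flow}).

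As corollaries, we show that an infinite connected graph $G$ admits a moving facet if and only if $G\times\Z$ is transient, and that the structure factor of a lattice gas cannot vanish faster than linearly in the direction of a steady current.
\end{abstract}

\begin{keyword}
Interface growth \sep Interacting particle systems \sep Roughening \sep Variance lower bounds \sep Hyperuniformity
\MSC[2020] 60K35 \sep 82C22 \sep 82C24
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The roughening of one-dimensional growing interfaces has been studied since \cite{EW,KPZ}. In the two standard universality classes, the variance of the height at time $t$ is of order $t^{1/2}$ and $t^{2/3}$, respectively. An old problem is whether a local rule can prevent roughening. With parallel updates it can, because the interface may advance by one layer at every time step \cite{KW}. In continuous time, Alon, Evans, Hinrichsen and Mukamel \cite{AEHM1,AEHM2} found models with a smooth phase, but in that phase the velocity is zero. This leaves two questions about continuous-time dynamics. Is every \emph{moving} interface rough? If so, how small can its fluctuations be? Related questions arise for collective oscillations \cite{BGHJM} and for processors that must keep in step without a common clock \cite{KNGTR}. In this work we answer both questions, up to constant factors, on every graph of bounded degree.

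The model has two ingredients.

\medskip
{\bf 1. The substrate:} Let $G$ be a finite or countable graph with vertex set $V$ and all degrees at most $\Delta$, where $\Delta\geq2$. We write $d(x,y)$ for the graph distance, $B(x,r)$ for closed balls, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2$. The Laplacian
\[ \cL g(x):=\sum_{y\sim x}\big(g(x)-g(y)\big) \]
is a self-adjoint operator on $\ell^2(V)$ with spectrum in $[0,2\Delta]$. For $t\geq 1$, put
\begin{equation}\label{eq:G}
\cG_t:=(t^{-2}+\cL)^{-1/2}.
\end{equation}
These operators increase with $t$, and $\cG_t\geq(1+2\Delta)^{-1/2}$. We write $\cG_t(x,x):=\langle\delta_x,\cG_t\delta_x\rangle$. On $\Z$,
\begin{equation}\label{eq:GZ}
\cG_t(x,x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\dd k}{\sqrt{t^{-2}+4\sin^2(k/2)}}=\frac1\pi\log t+O(1),
\end{equation}
while on $\Z^d$ with $d\geq2$ the diagonal of $\cG_t$ stays bounded.

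\medskip
{\bf 2. The dynamics:} Each site carries a state in a standard Borel space $S$. A \emph{rule of range $r$} is a family of measurable maps
\[ \Phi_x:S^{B(x,r)}\times[0,1]\to S^{B(x,r)},\qquad x\in V. \]
We let $\Phi_x$ act on $S^V$ by leaving the other coordinates unchanged. The sites have independent Poisson clocks $N_x$ of rate one, and each ring has an independent uniform mark $\zeta\in[0,1]$. When $x$ rings with mark $\zeta$, the configuration $\eta$ becomes $\Phi_x(\eta,\zeta)$. The initial configuration $\eta_0$ may be random, but is independent of the rings and marks. After a linear change of time, every finite-range particle system with bounded rates has this form. We put $M_x(t):=N_x(t)-t$ and
\[ L_xf(\eta):=\int_0^1\big[f(\Phi_x(\eta,\zeta))-f(\eta)\big]\dd\zeta . \]

The process $(\eta_t)_{t\geq0}$ is given by the usual graphical construction \cite{Harris}. Call a sequence of rings in $[0,t]$ a \emph{chain} if the times decrease and consecutive sites are within distance $2r$. The expected number of chains of length $n$ starting at a given site is at most $(Kt)^n/n!$, where $K=\max_x|B(x,2r)|$. Hence, almost surely, $\eta_t(x)$ is obtained from $\eta_0$ by finitely many updates. Updates at sites more than $2r$ apart commute. Consequently,
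\begin{equation}\label{eq:order}
\begin{gathered}
\text{$\eta_t$ depends on the times of the rings in $[0,t]$ only through}\\
\text{the relative order of rings at sites within distance $2r$ of each other.}
\end{gathered}
\end{equation}
The construction remains valid when finitely many rings are added or moved.

\begin{definition}[Height model]\rm
A \emph{height model} consists of a rule, an initial configuration and a measurable function $\mathsf h:S\to\R$, such that a ring at $x$ changes $\mathsf h(\eta(y))$ for no $y\neq x$. The \emph{height} is $h_t(x):=\mathsf h(\eta_t(x))$. The \emph{velocity} is
\[ v_t(x):=E\int_0^1\big[\mathsf h\big(\Phi_x(\eta_t,\zeta)(x)\big)-h_t(x)\big]\dd\zeta, \]
provided that the integrand is integrable. A \emph{deposition model} is a height model in which the heights start at zero and change only by upward steps of size one.
\end{definition}

For bounded jumps, $v_t(x)$ is the time derivative of $E[h_t(x)-h_0(x)]$.

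\begin{definition}[Moving facet]\rm
A height model has a \emph{moving facet} at $x$ if there are numbers $\mu_t$ such that $(h_t(x)-\mu_t)_{t\geq1}$ is tight and $\mu_t/t$ does not tend to zero.
\end{definition}

Two earlier results are closest to ours. Both hold for general rules, and both are proved by changing the speed of the clocks.

\begin{thma}[No oscillations on the line; \cite{Mountford,RV}]
Let $G=\Z$ and let $S$ be finite. Then every weak limit point of the law of $\eta_t$, as $t\to\infty$, is stationary.
\end{thma}

\begin{thmb}[Kinetic uncertainty relation; \cite{DTB}]
Let $V$ and $S$ be finite. Then for every $f:S^V\to\R$,
\[ \Var f(\eta_t)\geq\frac{t}{|V|}\Big(\frac{\mathrm d}{\mathrm dt}Ef(\eta_t)\Big)^2 . \]
\end{thmb}

Theorem A can fail for long-range interactions \cite{JK}. Theorem B is a special case of the result of \cite{DTB}, and is an instance of the fluctuation--response inequalities of \cite{DS}. It gives no information on an infinite graph.

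Logarithmic lower bounds are known for particular growth models. They were proved for planar first-passage percolation by Pemantle and Peres \cite{PP} and by Newman and Piza \cite{NP}, and for ballistic deposition by Penrose \cite{Penrose}. The time change behind Theorem A, weighted across scales as in \cite{PP}, can also be used to bound the variance of a single height on $\Z$. That special case of our lower bound is thus within reach of known methods. These methods speed up, at each moment, all the clocks that can influence the observable by the same amount. In Theorem~\ref{thm:lower} we in effect shift time by different amounts at different sites. This gives a bound for each spatial mode, and it gives the right order on every graph.

In the other direction, linear averaging rules on $\Z$ typically have variance of order $t^{1/2}$; see \cite{FF}. The feedback scheme of \cite{BSS} lowers the effective growth exponent only as far as the Edwards--Wilkinson value, and the scheme of \cite{KNGTR} suppresses roughness by adding long-range links. A tick count with variance of order $\log t$ was recently obtained in a quantum chain \cite{MMBHH}. We know of no earlier classical finite-range growth model on $\Z$, in continuous time, with nonzero velocity and subpolynomial fluctuations. Theorem~\ref{thm:upper} provides one, and shows that Theorem~\ref{thm:lower} is sharp on every graph. For the related static problem of estimating clock offsets from noisy pairwise measurements, the optimal variance is an effective resistance in $G$ \cite{BH}. In our problem the relevant network is $G\times\Z$.

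The paper is organized in the following way. Section~\ref{sec:results} contains the two main theorems. Section~\ref{sec:flow} proves the lemma on which the lower bound rests, and Section~\ref{sec:proofs} proves the main theorems. Section~\ref{sec:max} gives a maximal inequality, which is used in Section~\ref{sec:dep} to extend the upper bound to deposition models. In Section~\ref{sec:cor} we draw consequences for facets, for the width of an interface, and for lattice gases.

\section{Results}\label{sec:results}

Throughout, $c$ and $C$ denote positive constants that depend only on $\Delta$ and $r$, and may change from line to line. A function on $S^V$ is \emph{local} if it is measurable and depends on finitely many coordinates. The variance of a variable that is not square integrable is $+\infty$. We write $\|\cdot\|_4$ for the norm of $L^4(P)$.

\begin{theorem}[Lower bound for every rule]\label{thm:lower}
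Consider any rule of range $r$ and any initial configuration, and let $t\geq1$. Let $f$ be a local function such that $E\int_0^1|f(\Phi_x(\eta_t,\zeta))-f(\eta_t)|\dd\zeta<\infty$ for all $x$, and put $b(x):=E[L_xf(\eta_t)]$. Then
\begin{equation}\label{eq:main}
\Var f(\eta_t)\geq c\,\langle b,\cG_tb\rangle .
\end{equation}
In particular, in a height model whose velocities at time $t$ are defined, every finitely supported $a:V\to\R$ satisfies
\begin{equation}\label{eq:mainh}
\Var\langle a,h_t\rangle\geq c\,\langle av_t,\cG_t(av_t)\rangle ,
\end{equation}
where $av_t$ is the pointwise product.
\end{theorem}

\begin{remark}
On a finite graph, $\cG_t$ has the eigenvalue $t$ on constant functions. Keeping only this eigenvalue in \eqref{eq:main} gives Theorem B, up to the constant. On $\Z$, \eqref{eq:GZ} and \eqref{eq:mainh} give $\Var h_t(x)\geq c\,v_t(x)^2\log t$. Inequality \eqref{eq:main} also applies to rules that change several heights at once.
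\end{remark}

\begin{theorem}[A rule that attains the bound]\label{thm:upper}
On every graph with degrees at most $\Delta$, there is a height model of range one, started from a constant configuration, such that $Eh_t(x)=t$ and $v_t(x)=1$ for all $x$ and $t$, and
\begin{equation}\label{eq:upper}
\Var\langle a,h_t\rangle\leq\big\|\langle a,h_t-t\rangle\big\|_4^2\leq C\,\langle a,\cG_ta\rangle
\end{equation}
for all $t\geq1$ and all finitely supported $a$. On $\Z^d$ the rule can be taken translation invariant, and on $\Z$ it can also be taken monotone.
\end{theorem}

\begin{remark}
Together, the theorems identify $\cG_t$, up to constants, as the smallest covariance matrix of an interface moving at unit speed. On $\Z^d$, the least variance of the Fourier mode $k$ is of order $\min(t,|k|^{-1})$. For the Edwards--Wilkinson equation it is of order $\min(t,|k|^{-2})$.
\end{remark}

\begin{remark}
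In Theorem~\ref{thm:upper}, the state of a site is a sequence of real numbers. Theorem~\ref{thm:dep} gives a deposition model with the optimal one-site variance, but it uses the same internal states. We do not know whether the order $\log t$ can be attained on $\Z$ by a rule that sees only bounded height differences and finitely many internal states.
\end{remark}

\section{The response as a flow}\label{sec:flow}

Fix $t\geq1$ and a bounded local function $f$, and let $F:=f(\eta_t)$. Write $x\approx y$ if $1\leq d(x,y)\leq2r$. For $s\in[0,t]$, let $F^x(s)$ be the value of $F$ after an extra ring is inserted at $x$ at time $s$. Let $F^{xy}(s)$ be its value after two extra rings are inserted at time $s$, first at $x$ and then at $y$. In both cases we average over independent uniform marks for the extra rings. Define
\[ \rho_x(s):=E\big[F^x(s)-F\big],\qquad J_{xy}(s):=E\big[F^{yx}(s)-F^{xy}(s)\big]. \]
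Then $J_{xy}=-J_{yx}$, and $\rho_x(t)=E[L_xf(\eta_t)]=b(x)$.

The next lemma says that $(\rho,J)$ is a divergence-free flow in $V\times[0,t]$, and that its energy is controlled by the variance of $F$. Put
\[ w(s):=\big(1+s^{-1/2}\big)\big(1+(t-s)^{-1/2}\big). \]
Sums over $\{x,y\}$ run over unordered pairs with $x\approx y$, each given an arbitrary orientation.

\begin{lemma}[The response flow]\label{lem:flow}
For all $x\in V$ and $0\leq s\leq s'\leq t$,
\begin{equation}\label{eq:cons}
\rho_x(s')-\rho_x(s)=\sum_{y\approx x}\int_s^{s'}J_{xy}(\tau)\dd\tau .
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
\sum_x\int_0^t\rho_x(s)^2\dd s+\sum_{\{x,y\}}\int_0^t\frac{J_{xy}(s)^2}{w(s)}\dd s\leq C\Var F .
\end{equation}
\end{lemma}

\begin{proof}
We use the Mecke formula \cite[Thm.~4.4]{LP}: for a Poisson process $\omega$ with intensity measure $\nu$, and a nonnegative or integrable $g$,
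\[ E\sum_{e_1,\dots,e_n\in\omega\ \mathrm{distinct}}g(e_1,\dots,e_n,\omega)=\int E\,g\big(e_1,\dots,e_n,\omega\cup\{e_1,\dots,e_n\}\big)\dd\nu^{\otimes n}. \]
We apply it to the marked rings, with $n=1$ and $n=2$.

\smallskip
\emph{The conservation law.} By \eqref{eq:order}, the bounded function $\tau\mapsto F^x(\tau)$ is constant between successive rings in $B(x,2r)$. Its jump at such a ring is the value with the extra ring placed just after it, minus the value with the extra ring placed just before it. Summing the jumps in $(s,s')$ and applying the Mecke formula gives
\[ \rho_x(s')-\rho_x(s)=\sum_{y\in B(x,2r)}\int_s^{s'}E\big[F^{yx}(\tau)-F^{xy}(\tau)\big]\dd\tau . \]
The term $y=x$ vanishes, since the two marks are exchangeable. This proves \eqref{eq:cons}.

\smallskip
\emph{The energy of $\rho$.} For a finite set $V'\subset V$, let $W:=\sum_{x\in V'}\int_0^t\rho_x\dd M_x$. Then $EW=0$, and the Mecke formula gives
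\[ E[FW]=\sum_{x\in V'}\int_0^t\rho_x^2\dd s=EW^2. \]
By the Cauchy--Schwarz inequality, $EW^2\leq\Var F$. Now let $V'$ increase to $V$.

\smallskip
\emph{The energy of $J$.} Two rings never occur at the same time, so the last argument does not apply directly. We use \eqref{eq:order} to spread the two extra rings over an interval in which no nearby clock rings.

Fix $x\approx y$ and a bounded measurable $\phi:[0,t]\to\R$. Let $D:=B(x,2r)\cup B(y,2r)$. Let $T_1<\dots<T_n$ be the times of the rings in $D$ during $(0,t)$, and let $\ell_i\in D$ be the site that rings at $T_i$. Put $T_0:=0$ and $T_{n+1}:=t$. We call the intervals $(T_i,T_{i+1})$ \emph{gaps}. For $1\leq i\leq n-1$, let $I_i:=(T_{i-1},T_{i+2})$. This is the gap that is created by deleting the rings $i$ and $i+1$.

Insert extra rings at $(x,s_1)$ and $(y,s_2)$, where $s_1<s_2$. They are consecutive among the rings in $D$ exactly when $s_1$ and $s_2$ lie in the same gap $I$. In that case, by \eqref{eq:order}, the resulting value of $F$, averaged over the two marks, equals $F^{xy}(s)$ for every $s\in I$. Call this value $F^{xy}(I)$. For a function $\theta$ of intervals, the Mecke formula therefore reads
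\begin{equation}\label{eq:mecke2}
E\Big[F\sum_{i=1}^{n-1}\one\{\ell_i=x,\ \ell_{i+1}=y\}\,\theta(I_i)\Big]=E\sum_{\text{gaps }I}\frac{|I|^2}{2}\,\theta(I)\,F^{xy}(I).
\end{equation}
Choose $\theta(I):=2|I|^{-2}\int_I\phi$. Both sides converge absolutely, as one sees by replacing $F$ with $1$ and $\phi$ with $|\phi|$. The right-hand side becomes $\int_0^t\phi(s)\,EF^{xy}(s)\dd s$. Define
\[ W_{xy}:=\sum_{i=1}^{n-1}\chi_i\,\theta(I_i),\qquad \chi_i:=\one\{\ell_i=y,\ \ell_{i+1}=x\}-\one\{\ell_i=x,\ \ell_{i+1}=y\}. \]
Applying \eqref{eq:mecke2} to both orders of $x$ and $y$, we obtain
\begin{equation}\label{eq:FW}
E[FW_{xy}]=\int_0^t\phi(s)J_{xy}(s)\dd s .
\end{equation}

Given the times $T_i$, the sites $\ell_i$ are independent and uniform on $D$. Hence the $\chi_i$ are conditionally centred, and $\chi_i$ and $\chi_j$ are conditionally independent when $|i-j|\geq2$. It follows that $EW_{xy}=0$ and $EW_{xy}^2\leq3E\sum_i\chi_i^2\theta(I_i)^2$. Now use \eqref{eq:mecke2} with $1$ in place of $F$ and $\theta^2$ in place of $\theta$, followed by the Cauchy--Schwarz inequality:
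\[ EW_{xy}^2\leq12\,E\sum_{\text{gaps }I}|I|^{-2}\Big(\int_I\phi\Big)^2\leq12\int_0^t\phi(s)^2\,E\big[|I(s)|^{-1}\big]\dd s , \]
where $I(s)$ is the gap containing $s$. Its length is distributed as $\min(\tau_1,s)+\min(\tau_2,t-s)$, with $\tau_1,\tau_2$ independent exponential variables of rate $|D|$. We have $(p+q)^{-1}\leq(pq)^{-1/2}$ for $p,q>0$, and $E\min(\tau_1,s)^{-1/2}\leq\sqrt{\pi|D|}+s^{-1/2}$. Thus $E|I(s)|^{-1}\leq Cw(s)$, and
\begin{equation}\label{eq:W2}
EW_{xy}^2\leq C\int_0^t\phi(s)^2w(s)\dd s .
\end{equation}

Finally, take a finite collection of pairs. For each pair, form $W_{xy}$ with the bounded function $\phi=J_{xy}/w$. Let $W$ be the sum of these variables, and let $\Sigma$ be the sum of $\int_0^tJ_{xy}^2/w$ over the collection. The variable $W_{xy}$ depends only on the clocks in $B(x,2r)\cup B(y,2r)$, so it is uncorrelated with all but at most $C$ of the others. By \eqref{eq:W2}, $EW^2\leq C\Sigma$. By \eqref{eq:FW},
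\[ \Sigma=E[FW]\leq(C\Sigma\Var F)^{1/2}. \]
Hence $\Sigma\leq C\Var F$. As the collection was arbitrary, \eqref{eq:energy} follows.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

Theorem~\ref{thm:lower} follows from Lemma~\ref{lem:flow} by testing the flow against a potential, as in the proof of Thomson's principle \cite[Ch.~2]{LyP}. Theorem~\ref{thm:upper} is proved by an explicit construction.

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:lower}}

\smallskip
Suppose first that $f$ is bounded. The function $b$ has finite support. Put
\[ \Lambda:=(t^{-2}+\cL)^{1/2},\qquad g:=\Lambda^{-1}b,\qquad \varphi(s):=\frac st\,e^{-(t-s)\Lambda}g\quad(0\leq s\leq t). \]
Then $\varphi(0)=0$ and $\varphi(t)=g$. Integrate $(\varphi_x\rho_x)'$ over $[0,t]$ using \eqref{eq:cons}, sum over $x$, and use the antisymmetry of $J$. This gives
\begin{equation}\label{eq:parts}
\langle b,\cG_tb\rangle=\sum_x\varphi_x(t)\rho_x(t)=\sum_x\int_0^t\varphi_x'\,\rho_x\dd s+\sum_{\{x,y\}}\int_0^t(\varphi_x-\varphi_y)J_{xy}\dd s .
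\end{equation}
All the sums converge absolutely. This follows from \eqref{eq:energy}, since $\|\varphi(s)\|$ and $\|\varphi'(s)\|$ are bounded and $w$ is integrable.

Join each pair $x\approx y$ by a path of length at most $2r$. Each edge lies on at most $C$ of these paths, so
\[ \sum_{\{x,y\}}(\varphi_x-\varphi_y)^2\leq C\langle\varphi,\cL\varphi\rangle\leq C\|\Lambda\varphi\|^2 . \]
By \eqref{eq:energy}, \eqref{eq:parts} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\langle b,\cG_tb\rangle^2\leq C\Var F\int_0^t\big(\|\varphi'(s)\|^2+w(s)\|\Lambda\varphi(s)\|^2\big)\dd s .
\end{equation}
The spectrum of $\Lambda$ lies in $[1/t,\sqrt{1+2\Delta}\,]$. For $\lambda$ in this interval,
\[ \Big|\frac{\mathrm d}{\mathrm ds}\Big(\frac st\,e^{-(t-s)\lambda}\Big)\Big|\leq2\lambda e^{-(t-s)\lambda}. \]
Also $(s/t)^2w(s)\leq2(1+(t-s)^{-1/2})$, because $t\geq1$. Since
\[ \lambda^2\int_0^\infty(1+\tau^{-1/2})e^{-2\lambda\tau}\dd\tau\leq C(\lambda+\lambda^{3/2})\leq C\lambda, \]
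the spectral theorem bounds the integral in \eqref{eq:CS} by $C\langle g,\Lambda g\rangle=C\langle b,\cG_tb\rangle$. This proves \eqref{eq:main} for bounded $f$.

For general $f$, apply the result to $f_n:=\max(-n,\min(f,n))$. Truncation is $1$-Lipschitz. Hence $\Var f_n(\eta_t)\leq\Var f(\eta_t)$, and $E[L_xf_n(\eta_t)]\to b(x)$ by dominated convergence. These expectations vanish outside a fixed finite set, so \eqref{eq:main} passes to the limit. For $f(\eta)=\sum_xa(x)\mathsf h(\eta(x))$ we have $b=av_t$, which gives \eqref{eq:mainh}. \qed

\bigskip
\noindent\textbf{A layered rule}

\smallskip
A site can estimate the time by averaging ring counts. With ordinary local averaging on $\Z$, the rings of age $s$ are averaged over about $\sqrt s$ sites, which leads to a variance of order $\int^t s^{-1/2}\dd s$. To reach $\int^t s^{-1}\dd s$, information has to spread linearly in time. We use layers $k=0,1,2,\dots$. Layer $k$ transports information at constant speed for a time of order $2^k$, and consecutive layers transport it in opposite directions. The use of an extra direction variable to speed up diffusion goes back to lifted Markov chains \cite{DHN,CLP}. On a general graph, we replace the shift by the orthogonal matrix of the Grover--Szegedy walk \cite{Szegedy}.

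Give each site $x$ a set of ports $X_x:=\{x\}\times\{1,\dots,\Delta\}$, and let $X:=\bigcup_xX_x$. For every edge $\{x,y\}$, pair a port of $x$ with a port of $y$, using no port twice. Let $\bar\xi$ be the partner of $\xi$, with $\bar\xi:=\xi$ if $\xi$ is unpaired. For $g:X\to\R$ and $\xi\in X_x$, define
\[ Tg(\xi):=g(\bar\xi),\qquad \Pi g(\xi):=\frac1\Delta\sum_{\xi'\in X_x}g(\xi'),\qquad U:=(2\Pi-I)T,\qquad Q:=I-U . \]
The matrix $U$ is orthogonal. Both $U$ and $U^*$ fix constants, have absolute row sums at most $3$, and link only ports of equal or adjacent sites. The operator $Q$ is normal, and its spectrum lies on the circle $|1-z|=1$.

For $a:V\to\R$, let $\iota a$ be the function equal to $a(x)$ on $X_x$. Since $(2\Pi-I)\iota=\iota$, we have $(U+U^*)\iota=2\Pi T\iota=2\iota(I-\cL/\Delta)$. Therefore
\begin{equation}\label{eq:inter}
Q^*Q\,\iota=\frac2\Delta\,\iota\,\cL .
\end{equation}

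Let $\gamma_k:=2^{-k}$. Let $Q_k:=Q$ for even $k$ and $Q_k:=Q^*$ for odd $k$. For an array $u:\N_0\times X\to\R$, put
\[ (Au)(k,\cdot):=-Q_ku(k,\cdot)+\gamma_k\big(u(k+1,\cdot)-u(k,\cdot)\big). \]
Then $A\one=0$, and the absolute row sums of $A$ are at most $6$. The state of site $x$ is $(u(k,\xi))_{k\geq0,\,\xi\in X_x}$, and initially $u_0\equiv0$. When $x$ rings, we replace
\begin{equation}\label{eq:rule}
u(k,\xi)\quad\text{by}\quad u(k,\xi)+1+\varepsilon(Au)(k,\xi),
\end{equation}
simultaneously for all $k\geq0$ and $\xi\in X_x$. The constant $\varepsilon=\varepsilon(\Delta)\in(0,1/2]$ is chosen below. The height is
\[ h_t(x):=\frac1\Delta\sum_{\xi\in X_x}u_t(0,\xi). \]

This is a height model of range one. On $\Z^d$, take $\Delta=2d$ and label the ports by directions; the rule is then translation invariant. On $\Z$ the two ports decouple. For one of them, \eqref{eq:rule} replaces $u(k,x)$ by
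\[ 1+(1-\varepsilon-\varepsilon\gamma_k)\,u(k,x)+\varepsilon\,u\big(k,x+(-1)^k\big)+\varepsilon\gamma_k\,u(k+1,x), \]
and the other follows the mirror image of this rule. The coefficients are nonnegative, so the rule is monotone.

Let $\alpha_t:=\one+\varepsilon Au_t$ be the array of jump sizes, and let
\[ \kappa_t:=\sup_{s\leq t}\ \sup_{k,\xi}\|\alpha_s(k,\xi)\|_4 . \]
If the longest chain in $[0,t]$ starting at $x$ has length $n$, then induction on $n$ gives $|u_s(k,\xi)|\leq8^n$ for all $s\leq t$, $k\geq0$ and $\xi\in X_x$. By the bound on chains in Section~\ref{sec:intro}, the norms $\|u_s(k,\xi)\|_4$ are therefore bounded uniformly in $k$, $\xi$ and $s\leq t$. In particular, $\kappa_t<\infty$.

For $\xi\in X_x$, put $Z_t(k,\xi):=\int_0^t\alpha_{s-}(k,\xi)\dd M_x(s)$. By \eqref{eq:rule} and $A\one=0$, the array $\tilde u_t:=u_t-t\one$ satisfies $\tilde u_t=\varepsilon\int_0^tA\tilde u_s\dd s+Z_t$. Hence
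\begin{equation}\label{eq:duhamel}
u_t-t\one=\int_0^te^{\varepsilon(t-s)A}\dd Z_s .
\end{equation}
Indeed, the absolute row sums of $e^{sA}$ are at most $e^{6s}$, so the right-hand side converges in $L^2(P)$ and solves the same equation. By Gronwall's inequality, that equation has only one solution whose entries are bounded in $L^2(P)$ on bounded time intervals.

The blocks of $e^{sA}$ can be written explicitly. For $z$ with $|1-z|=1$, put $\beta_j:=\gamma_j+z$ for even $j$ and $\beta_j:=\gamma_j+\bar z$ for odd $j$. Let $e_j(s):=e^{-\beta_js}$ for $s\geq0$. For $m\geq k$, define the convolution
\[ \pi_{km}(s,z):=\gamma_k\cdots\gamma_{m-1}\,(e_k*\cdots*e_m)(s), \]
and let $\pi_{km}:=0$ for $m<k$. With a prime denoting the derivative in $s$,
\begin{equation}\label{eq:ode}
\pi_{km}'=-\beta_k\pi_{km}+\gamma_k\pi_{k+1,m},\qquad\pi_{km}(0,z)=\one\{k=m\}.
\end{equation}
By the functional calculus for the normal operator $Q$, the $(k,m)$ block of $e^{sA}$ is $\pi_{km}(s,Q)$. For $z=0$, $\pi_{km}$ is the transition function of the chain that jumps from $j$ to $j+1$ at rate $\gamma_j$. Since $\re z\geq0$,
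\begin{equation}\label{eq:dom}
|\pi_{km}(s,z)|\leq\pi_{km}(s,0),\qquad\sum_m\pi_{km}(s,0)=1 .
\end{equation}

We need two estimates. The first concerns the functions $\pi_{km}$, and is the only place where the alternation of directions is used.

\begin{proposition}\label{prop:scalar}
Let $|1-z|=1$ and $q_m(s):=\pi_{0m}(s,0)$. Then for $m\geq k\geq0$,
\begin{align}
\int_0^\infty|\pi_{km}'(s,z)|^2\dd s&\leq3\cdot2^{-(m-k)},\label{eq:s1}\\
\int_0^\infty|\pi_{0m}(s,z)|^2\dd s&\leq C\,2^m\min\big(1,(2^m|z|)^{-4}\big),\label{eq:s2}\\
\int_0^\infty q_m(s)\dd s&=2^m,\qquad \sup_{s>0}\ \sum_{j\geq0}q_j(s)^{1/2}\leq C .\label{eq:s3}
\end{align}
\end{proposition}

\begin{proof}
For real $\tau$, let $d_j:=|i\tau+\beta_j|$. The Fourier transform of $\pi_{km}(\cdot,z)$, extended by zero to $s<0$, has modulus
\[ |\hat\pi_{km}(\tau)|=\frac1{d_m}\prod_{j=k}^{m-1}\frac{\gamma_j}{d_j}. \]
We have $d_j^2=(\gamma_j+\re z)^2+(\tau+(-1)^j\im z)^2$. Therefore
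\begin{equation}\label{eq:d}
d_j\geq\gamma_j,\qquad\frac1{2\pi}\int_\R\frac{\dd\tau}{d_j^2}\leq\frac1{2\gamma_j},\qquad\max(d_j,d_{j+1})^2\geq\tau^2+|z|^2 .
\end{equation}

Consider \eqref{eq:s1}. If $m=k$, the integral equals $|\beta_k|^2/(2\re\beta_k)$. Since $|z|^2=2\re z$, we have $|\beta_k|^2\leq2\gamma_k^2+2|z|^2\leq4\re\beta_k$, so the integral is at most $2$. If $m>k$, then $\pi_{km}(0,z)=0$. By \eqref{eq:d}, the transform of $\pi_{km}'$ then has modulus
\[ |\tau\hat\pi_{km}(\tau)|\leq\frac{\gamma_{m-1}|\tau|}{d_{m-1}d_m}\leq\frac{\gamma_{m-1}}{\min(d_{m-1},d_m)} . \]
By Plancherel's theorem, the integral is at most $\gamma_{m-1}^2\big(\frac1{2\gamma_{m-1}}+\frac1{2\gamma_m}\big)=3\gamma_m$. This proves \eqref{eq:s1}.

Next, $|\hat\pi_{0m}|\leq1/d_m$, so the integral in \eqref{eq:s2} is at most $2^{m-1}$. This suffices for $m\leq3$, since $|z|\leq2$. By \eqref{eq:d},
\[ \frac{\gamma_j\gamma_{j+1}}{d_jd_{j+1}}\leq\frac{\gamma_j}{|z|}. \]
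For $m\geq4$, use this with $j=m-4$ and $j=m-2$ to get $|\hat\pi_{0m}|\leq64\,(2^m|z|)^{-2}/d_m$. Plancherel's theorem now gives \eqref{eq:s2}.

Finally, $\int q_m$ is the mean holding time of the chain at $m$, which is $2^m$. The chain started at $0$ leaves $m$ at a time with mean less than $2^{m+1}$, so $q_m(s)\leq2^{m+1}/s$. To be at $m\geq1$ at time $s$, it must have spent at most time $s$ at $m-1$, so $q_m(s)\leq2^{1-m}s$. Thus $q_m(s)\leq2\min(2^m/s,\,s/2^m)$ for $m\geq1$, and \eqref{eq:s3} follows.
\end{proof}

The second estimate rests on Kunita's inequality \cite[Thm.~4.4.23]{Applebaum}. For predictable processes $Y_x$, it states that
\[ E\Big|\sum_x\int_0^tY_x\dd M_x\Big|^4\leq C\,E\Big(\int_0^t\sum_xY_x^2\dd s\Big)^2+C\,E\int_0^t\sum_xY_x^4\dd s, \]
with an absolute constant $C$. By Minkowski's inequality, it implies
\begin{equation}\label{eq:kunita}
\Big\|\sum_x\int_0^tY_x\dd M_x\Big\|_4\leq C\Big(\int_0^t\sum_x\|Y_x\|_4^2\dd s\Big)^{1/2}+C\Big(\int_0^t\sum_x\|Y_x\|_4^4\dd s\Big)^{1/4}.
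\end{equation}

\begin{proposition}\label{prop:int}
Let $\psi_m(s,\xi)$ be deterministic and measurable, with $\sup_{s\leq t}\sum_{m,\xi}|\psi_m(s,\xi)|<\infty$. Put $\Psi(s):=\sum_m\|\psi_m(s,\cdot)\|$. Then
\[ \Big\|\sum_{m,\xi}\int_0^t\psi_m(s,\xi)\dd Z_s(m,\xi)\Big\|_4\leq C_0\,\kappa_t\Big[\Big(\int_0^t\Psi(s)^2\dd s\Big)^{1/2}+\sup_{s\leq t}\Psi(s)\Big], \]
where $C_0$ depends only on $\Delta$, and not on $\varepsilon$.
\end{proposition}

\begin{proof}
The sum equals $\sum_x\int_0^tY_x\dd M_x$, where $Y_x(s):=\sum_m\sum_{\xi\in X_x}\psi_m(s,\xi)\alpha_{s-}(m,\xi)$. Minkowski's inequality, first in $L^4(P)$ and then in $\ell^2(V)$, gives
\[ \Big(\sum_x\|Y_x(s)\|_4^4\Big)^{1/4}\leq\Big(\sum_x\|Y_x(s)\|_4^2\Big)^{1/2}\leq\sqrt\Delta\,\kappa_t\Psi(s). \]
Apply \eqref{eq:kunita}, and note that $(\int\Psi^4)^{1/4}\leq(\int\Psi^2)^{1/2}+\sup\Psi$.
\end{proof}

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:upper}}

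\smallskip
Taking expectations in \eqref{eq:duhamel} gives $Eu_t=t\one$, and hence $E\alpha_t=\one$. Thus $Eh_t(x)=t$ and $v_t(x)=1$. We first bound the jump sizes uniformly in time, and then deduce \eqref{eq:upper}.

\smallskip
\emph{The jump sizes.} By \eqref{eq:duhamel},
\[ \alpha_t-\one=\varepsilon\int_0^tAe^{\varepsilon(t-s)A}\dd Z_s. \]
The $(k,\xi)$ entry of the right-hand side has the form in Proposition~\ref{prop:int}, with
\[ \psi_m(s,\cdot)=\varepsilon\,\pi_{km}'\big(\varepsilon(t-s),Q\big)^*\delta_\xi ,\qquad m\geq k, \]
and $\psi_m=0$ for $m<k$. By the spectral theorem and \eqref{eq:s1}, $\int_0^t\|\psi_m(s,\cdot)\|^2\dd s\leq3\varepsilon\,2^{-(m-k)}$. Hence
\[ \Big(\int_0^t\Psi^2\dd s\Big)^{1/2}\leq\sqrt{3\varepsilon}\sum_{n\geq0}2^{-n/2}\leq6\sqrt\varepsilon . \]
By \eqref{eq:ode}, \eqref{eq:dom} and $|\beta_k|\leq3$, we also have $\Psi\leq4\varepsilon$. Proposition~\ref{prop:int} gives
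\[ \|\alpha_t(k,\xi)\|_4\leq1+10\,C_0\sqrt\varepsilon\,\kappa_t . \]
Fix $\varepsilon\in(0,1/2]$ with $10\,C_0\sqrt\varepsilon\leq1/2$. Since $\kappa_t$ is nondecreasing, we get $\kappa_t\leq1+\kappa_t/2$. Since it is finite,
\begin{equation}\label{eq:kappa}
\kappa_t\leq2\qquad\text{for all }t .
\end{equation}

\emph{The heights.} By \eqref{eq:duhamel}, the variable $\langle a,h_t-t\rangle$ also has the form in Proposition~\ref{prop:int}, now with
\[ \psi_m(s,\cdot)=\Delta^{-1}\,\pi_{0m}\big(\varepsilon(t-s),Q\big)^*\iota a . \]
By \eqref{eq:dom}, $\sup\Psi^2\leq\|a\|^2\leq C\langle a,\cG_ta\rangle$. It remains to bound $\int\Psi^2$. Let $\nu_a$ be the spectral measure of $Q$ at the vector $\iota a$. Change the time variable, and apply the Cauchy--Schwarz inequality to the sum over $m$ with the weights $q_m(s)^{1/2}$. By \eqref{eq:s3},
\[ \int_0^t\Psi^2\dd s\leq C\int_0^{\varepsilon t}\sum_mq_m(s)^{-1/2}\big\|\pi_{0m}(s,Q)^*\iota a\big\|^2\dd s . \]
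Since $|\pi_{0m}(s,z)|\leq q_m(s)$, the right-hand side is at most $C\int\Gamma(z)\,\nu_a(\mathrm dz)$, where
\[ \Gamma(z):=\sum_m\int_0^tq_m(s)^{1/2}\,|\pi_{0m}(s,z)|\dd s . \]
By \eqref{eq:dom}, $\Gamma(z)\leq t$. By \eqref{eq:s2}, \eqref{eq:s3} and the Cauchy--Schwarz inequality in $s$,
\[ \Gamma(z)\leq C\sum_{m\geq0}2^m\min\big(1,(2^m|z|)^{-2}\big)\leq\frac C{|z|}. \]
Together these give $\Gamma(z)\leq C(t^{-2}+|z|^2)^{-1/2}$. Using \eqref{eq:inter}, we conclude that
\[ \int_0^t\Psi^2\dd s\leq C\big\langle\iota a,(t^{-2}+Q^*Q)^{-1/2}\iota a\big\rangle=C\Delta\big\langle a,(t^{-2}+\tfrac2\Delta\cL)^{-1/2}a\big\rangle\leq C\langle a,\cG_ta\rangle . \]
Proposition~\ref{prop:int} and \eqref{eq:kappa} now give \eqref{eq:upper}. \qed

\section{The past of a single height}\label{sec:max}

The heights in Theorem~\ref{thm:upper} are real numbers, and they may decrease. In Section~\ref{sec:dep} we let an integer counter follow them. Its value depends on the whole past of the height, so we need the following lemma. Here $h$ is the height of the layered rule.

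\begin{lemma}[Maximal inequality]\label{lem:max}
For $x\in V$ and $t\geq1$, the nonnegative variable
\[ Y:=\sup_{0\leq s\leq t}\Big(|h_s(x)-s|-\frac{t-s}4\Big) \]
satisfies $EY^2\leq C\,\cG_t(x,x)$.
\end{lemma}

\begin{proof}
Put $\tilde h_s:=h_s(x)-s$ and $\sigma:=\max(1,\cG_t(x,x))^{1/2}$. Then $\sigma^2\leq C\cG_t(x,x)$. By Theorem~\ref{thm:upper}, $\|\tilde h_s\|_4\leq C\sigma$ for $s\in[1,t]$, and $\tilde h_0=0$.

The oscillation of $\tilde h$ on an interval $I$ of length at most $\sigma$ is at most
\[ \sigma+\frac1\Delta\sum_{\xi\in X_x}\int_I|\alpha_{s-}(0,\xi)|\dd N_x(s). \]
Write $\mathrm dN_x=\mathrm ds+\mathrm dM_x$. By \eqref{eq:kunita} and \eqref{eq:kappa}, this variable has $L^4$ norm at most $C\sigma$.

For $n\geq0$, let $I_n:=[t-(n+1)\sigma,\,t-n\sigma]\cap[0,t]$. Each nonempty $I_n$ contains $0$ or a point of $[1,t]$. Hence $Y_n:=\sup_{s\in I_n}|\tilde h_s|$ satisfies $\|Y_n\|_4\leq C\sigma$. For $\lambda\geq1$, Markov's inequality gives
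\[ P(Y>\lambda\sigma)\leq\sum_{n:\,I_n\neq\emptyset}P\big(Y_n>(\lambda+n/4)\sigma\big)\leq C\sum_{n\geq0}(\lambda+n/4)^{-4}\leq C\lambda^{-3}. \]
Integrating this tail bound gives $EY^2\leq C\sigma^2$.
\end{proof}

\section{Extension to deposition models}\label{sec:dep}

We now show that the optimal one-site variance can be attained by a surface that grows one particle at a time.

\begin{theorem}[An optimal deposition model]\label{thm:dep}
On every graph with degrees at most $\Delta$, there is a deposition model of range one whose heights $H_t(x)$ satisfy
\[ E\big(H_t(x)-t/2\big)^2\leq C\,\cG_t(x,x)\qquad\text{for all }x\in V,\ t\geq1 . \]
On $\Z^d$ it can be taken translation invariant. In particular, the right-hand side is $O(\log t)$ on $\Z$, and it is bounded on $\Z^d$ for $d\geq2$.
\end{theorem}

\begin{proof}
Add to the state of each site in the layered rule an integer $H(x)$, initially zero. When $x$ rings, first perform the update \eqref{eq:rule}. Then increase $H(x)$ by one if $H(x)<h(x)/2$. With $H$ as the height, this is a deposition model of range one.

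Fix $x$ and drop it from the notation. If the last increase of $H$ in $[0,t]$ occurs at time $s$, then $H_t<1+h_s/2$. If there is no increase, then $H_t=0=h_0/2$. In both cases,
\[ H_t-\frac t2\leq1+\frac12\sup_{s\leq t}\big(h_s-s-(t-s)\big)\leq1+Y, \]
with $Y$ as in Lemma~\ref{lem:max}.

For the other direction, let $s$ be the time of the last ring of $x$ in $[0,t]$ at which $H$ does not increase, or $s=0$ if there is none. Then $H_s\geq h_s/2$ and $H_t=H_s+N(t)-N(s)$. Therefore
\[ \frac t2-H_t\leq\frac{|h_s-s|}2+|M(t)-M(s)|-\frac{t-s}2\leq Y+Y', \]
where
\[ Y':=\sup_{s\leq t}\Big(|M(t)-M(s)|-\frac{t-s}4\Big). \]
Reversing time and applying Doob's inequality to the exponential martingales of a Poisson process shows that $Y'$ has an exponential tail, uniformly in $t$. Thus $|H_t-t/2|\leq1+Y+Y'$ with $E(Y')^2\leq C$. Lemma~\ref{lem:max} and the bound $\cG_t(x,x)\geq c$ finish the proof.
\end{proof}

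\section{Corollaries: facets, widths and density fluctuations}\label{sec:cor}

The first corollary identifies the substrates that admit a moving facet. It needs no moment assumption.

\begin{corollary}[Moving facets]\label{cor:facet}
Let $G$ be infinite and connected, with bounded degree, and let $x\in V$. If simple random walk on $G\times\Z$ is recurrent, then no height model on $G$ has a moving facet at $x$. If it is transient, then some deposition model has one. In particular, there are no moving facets on $\Z$.
\end{corollary}

\begin{proof}
Let $\nu_x$ be the spectral measure of $\cL$ at $\delta_x$. The Green function of the Laplacian of $G\times\Z$ has the diagonal value
\[ \int\nu_x(\mathrm d\lambda)\,\frac1{2\pi}\int_{-\pi}^\pi\frac{\dd k}{\lambda+2-2\cos k}=\int\frac{\nu_x(\mathrm d\lambda)}{\sqrt{\lambda(\lambda+4)}} \]
at $(x,0)$. On the other hand, $\cG_t(x,x)$ increases to $\int\lambda^{-1/2}\nu_x(\mathrm d\lambda)$. So $G\times\Z$ is transient exactly when $\cG_t(x,x)$ is bounded. In that case Theorem~\ref{thm:dep} gives a moving facet with $\mu_t=t/2$.

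Suppose now that $\cG_t(x,x)\to\infty$, and that $(h_t(x)-\mu_t)_{t\geq1}$ is tight. Choose $K$ such that $P(|h_t(x)-\mu_t|\leq K)\geq3/4$ for all $t\geq1$. For $z\in\R$, let $f(\eta):=\one\{\mathsf h(\eta(x))\leq z\}$ and $p_z(t):=Ef(\eta_t)$. Only rings at $x$ change $f$, so
\[ p_z(t')-p_z(t)=\int_t^{t'}E[L_xf(\eta_s)]\dd s . \]
By \eqref{eq:main}, the integrand is at most $C\cG_s(x,x)^{-1/2}$ in absolute value. Given $\tau>0$, there is therefore a $t_0$ such that $|p_z(t')-p_z(t)|<1/2$ for all $z$ whenever $t_0\leq t\leq t'\leq t+\tau$. Taking $z=\min(\mu_t,\mu_{t'})+K$ shows that $|\mu_{t'}-\mu_t|\leq2K$ for such $t$ and $t'$. Hence $\limsup_{t\to\infty}|\mu_t|/t\leq2K/\tau$. Since $\tau$ is arbitrary, $\mu_t/t\to0$.
\end{proof}

The next corollary measures roughness in space. The initial law is arbitrary, so it covers steady states, that is, states in which the velocities and the law of the height differences do not depend on time. For these one lets $t\to\infty$. In particular, a smooth phase such as that of \cite{AEHM1} must have zero velocity.

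\begin{corollary}[Width in one dimension]\label{cor:width}
Let $t\geq1$.

{\rm (a)} Consider a height model on $\Z$ with $v_t(0)=v_t(n)=v$ for some $n\geq1$. Then
\begin{equation}\label{eq:diffvar}
\Var\big(h_t(n)-h_t(0)\big)\geq c\,v^2\log\min(n,t).
\end{equation}
If the jumps of the heights are bounded by one, then also
\begin{equation}\label{eq:diffprob}
P\Big(|h_t(n)-h_t(0)|>c\,|v|\sqrt{\log\min(n,t)}-1\Big)\geq\frac{|v|}2 .
\end{equation}

{\rm (b)} Consider a height model on the cycle of length $n$, where $3\leq n\leq t$, with $v_t\equiv v$. Let $\bar h_t$ be the average height. Then
\[ E\Big[\frac1n\sum_x\big(h_t(x)-\bar h_t\big)^2\Big]\geq c\,v^2\log n . \]
\end{corollary}

\begin{proof}
{\bf (a)} Let $a:=\delta_n-\delta_0$ and $m:=\min(n,t)$. Then
\[ \langle a,\cG_ta\rangle=\frac1{2\pi}\int_{-\pi}^\pi\frac{4\sin^2(nk/2)}{\sqrt{t^{-2}+4\sin^2(k/2)}}\dd k\geq c\int_{n/m}^{\pi n}\frac{\sin^2(y/2)}y\dd y\geq c\log m . \]
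The last step holds because the integral over $[y_0,3y_0]$ is bounded below, uniformly in $y_0\geq1$. Now \eqref{eq:diffvar} follows from \eqref{eq:mainh}.

For \eqref{eq:diffprob}, let $K\geq0$ satisfy $P(|h_t(n)-h_t(0)|>K-1)<|v|/2$. Since $|v|\leq1$, this forces $K\geq1$. Let $f$ be the difference of the heights at $n$ and $0$, truncated to $[-K,K]$. The function $b$ of Theorem~\ref{thm:lower} is supported on $\{0,n\}$. Truncation changes a jump by at most one, and only when the difference exceeds $K-1$ in absolute value. Hence $|b(n)-v|$ and $|b(0)+v|$ are at most $|v|/2$, and so $|b(n)-b(0)|\geq|v|$. The vectors $\delta_n-\delta_0$ and $\delta_n+\delta_0$ are orthogonal for the form $\cG_t$. By \eqref{eq:main},
\[ K^2\geq\Var f(\eta_t)\geq c\,\frac{(b(n)-b(0))^2}4\,\langle a,\cG_ta\rangle\geq c\,v^2\log m . \]
This gives \eqref{eq:diffprob} with a smaller constant.

\medskip
{\bf (b)} Apply \eqref{eq:mainh} to $a=\delta_x-n^{-1}\one$ and average over $x$. The expectation in question is then at least
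\[ \frac{c\,v^2}n\sum_{j=1}^{n-1}\frac1{\sqrt{t^{-2}+4\sin^2(\pi j/n)}}\geq c\,v^2\sum_{j=1}^{n-1}\frac1{\sqrt{1+4\pi^2j^2}}\geq c\,v^2\log n . \qedhere \]
\end{proof}

Finally, consider a translation-invariant rule on $\Z^d$ with a bounded measurable function $\mathsf n:S\to\R$, the number of particles at a site. Assume that every update conserves the total number of particles in the ball that it affects. Let $\eta$ have a translation-invariant stationary law, and write $\mathsf n_x(\eta):=\mathsf n(\eta(x))$. The function $g(x):=E[L_0\mathsf n_x(\eta)]$ has finite support and sum zero. The \emph{steady current} is $\mathbf j:=\sum_xx\,g(x)$. With $\hat a(k):=\sum_xa(x)e^{ik\cdot x}$, the \emph{structure factor} is the measure $\mathsf S$ on the torus $[-\pi,\pi)^d$ such that
\[ \Var\sum_xa(x)\mathsf n_x(\eta)=(2\pi)^{-d}\int|\hat a(k)|^2\,\mathsf S(\mathrm dk) \]
for all finitely supported $a$.

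\begin{corollary}[A current limits hyperuniformity]\label{cor:gas}
In this setting,
\[ \mathsf S(\mathrm dk)\geq c\,\frac{|\hat g(k)|^2}{|k|}\dd k,\qquad\text{and}\qquad|\hat g(k)|=|\mathbf j\cdot k|+O(|k|^2)\quad\text{as }k\to0 . \]
If $d=1$, then
\[ \liminf_{n\to\infty}\frac1{\log n}\Var\sum_{x=1}^n\mathsf n_x(\eta)\geq c\,\mathbf j^2 . \]
\end{corollary}

\begin{proof}
Apply \eqref{eq:main} to $f=\sum_xa(x)\mathsf n_x$. By translation invariance, $b(y)=\sum_xa(y+x)g(x)$, so $|\hat b|=|\hat a|\,|\hat g|$. Neither $b$ nor $\Var f(\eta_t)$ depends on $t$, and the symbol of $\cL$ is at most $|k|^2$. Letting $t\to\infty$ gives
\[ \int|\hat a(k)|^2\,\mathsf S(\mathrm dk)\geq c\int|\hat a(k)|^2\,\frac{|\hat g(k)|^2}{|k|}\dd k . \]
Every nonnegative, even, continuous function on the torus is a uniform limit of functions $|\hat a|^2$ with $a$ real and finitely supported; take the Fej\'er means of its square root. Both measures are even, so the inequality between them follows. The expansion of $\hat g$ follows from $\sum_xg(x)=0$.

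If $d=1$ and $\mathbf j\neq0$, then $\mathsf S(\mathrm dk)\geq c\,\mathbf j^2|k|\dd k$ on some interval $[-k_0,k_0]$. For the indicator $a$ of $\{1,\dots,n\}$, we have $|\hat a(k)|^2\geq4k^{-2}\sin^2(nk/2)$. Since $\int_0^{k_0}k^{-1}\sin^2(nk/2)\dd k\sim\frac12\log n$, the last claim follows.
\end{proof}

\begin{remark}
A structure factor with density $O(|k|^{1+\delta})$ near the origin, for some $\delta>0$, belongs to the strongest class of hyperuniformity \cite{Torquato}. By Corollary~\ref{cor:gas}, no steady state of a finite-range lattice gas with $\mathbf j\neq0$ has this property, in any dimension.
\end{remark}

\end{document}
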